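\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathsf L}
\DeclareMathOperator{\Ca}{\mathsf{Ca}}
\numberwithin{equation}{section}

\begin{document}

\title[Sets of Lengths in Polynomial Rings]{Sets of Lengths in Polynomial Rings \\ over Noetherian Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{polynomial rings, noetherian domains, Mori domains, sets of lengths, sets of distances, catenary degrees, elasticities}
\subjclass[2020]{13A05, 13B25, 13F05, 20M13}

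\begin{abstract}
The arithmetic of a polynomial ring over an integrally closed noetherian domain is governed by the class group. We treat all other noetherian domains $D$. With the exception of one family of henselian domains, every finite nonempty set of integers greater than one is a set of lengths in $D[X]$. For the exceptional family we give a formula for all sets of lengths. It follows that the set of distances and the set of catenary degrees of $D[X]$ are intervals for every noetherian domain $D$, and that $D[X]$ has finite elasticity only if $D$ is integrally closed. In two or more indeterminates, the set of distances is an interval over every Mori domain.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

A polynomial ring over a Krull domain is a Krull domain with the same class group, and each of its classes contains a prime divisor. Its factorizations are therefore controlled by zero-sum sequences over the class group. For a noetherian domain $D$, this accounts precisely for the case where $D$ is integrally closed. In the remaining case much less is known. Coykendall \cite{Co97} showed that $D[X]$ is then never half-factorial, and elasticities have been studied for finitely generated domains and for special constructions. To the best of our knowledge, the problem of determining the sets of lengths of $D[X]$ for an arbitrary noetherian domain $D$ has remained open, and we solve it here. The method is to replace a product of monic polynomials by a single irreducible polynomial which agrees with it, up to a power of $X$, modulo a conductor. There is one family of domains where too few such replacements exist. It is introduced in Subsection \ref{sub2.4} and illustrated in Example \ref{ex}.

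Let $R$ be a noetherian domain. The set of lengths $\sL(a)$ of a nonzero nonunit $a \in R$ consists of all $k$ such that $a$ is a product of $k$ irreducible elements. Three invariants measure how far these factorizations are from being unique. The elasticity $\rho(R)$ is the supremum of the ratios of two lengths of the same element. The set of distances $\Delta(R)$ collects the differences of adjacent lengths. The set of catenary degrees $\Ca(R)$ records how many irreducible factors have to be exchanged at a time in order to pass between the factorizations of an element. Already for Dedekind domains, $\Delta(R)$ can be any finite set of positive integers whose minimum equals its greatest common divisor (\cite{GS17}). On the other hand, $\Delta(R)$ and $\Ca(R)$ have no gaps if $R$ is Krull and has prime divisors in all classes (\cite{GY12, GZ19}). We show that adjoining an indeterminate closes all gaps, whatever the noetherian domain one starts with.

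In Section \ref{sec3} we prove that, if $D$ is neither integrally closed nor exceptional, then every finite nonempty subset of $\N_{\ge 2}$ is a set of lengths of $D[X]$ (Theorem \ref{thmA}). In Section \ref{sec4} we compute the sets of lengths over exceptional domains and deduce that $\Delta(D[X])$ and $\Ca(D[X])$ are always intervals (Theorem \ref{thmB}). We also characterize when these sets and the elasticity are finite (Corollary \ref{corB}). Section \ref{sec5} leaves the noetherian setting. There we extend the interval theorem for sets of distances from Krull domains to Mori domains (Theorem \ref{thmC}) and apply it to polynomial rings in several indeterminates (Corollary \ref{corC}).

\section{Background on the arithmetic of polynomial rings} \label{sec2}

\subsection{Notation} \label{sub2.1}
We write $\N = \{1,2,\ldots\}$, $\N_0 = \N \cup \{0\}$, and $[a,b] = \{x \in \Z \mid a \le x \le b\}$, where $b = \infty$ is allowed. Every set of this form is called an {\it interval}, including the empty set. For $L \subset \N_0$, let $\Delta(L)$ be the set of differences of adjacent elements of $L$. A cyclic group of order $n$ is denoted by $C_n$.

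For a domain $D$, let $D^{\bullet}$ be its monoid of nonzero elements, $D^{\times}$ its unit group, $K$ its quotient field, and $\overline D$ its integral closure. A discrete valuation is a valuation with values in $\Z \cup \{\infty\}$. We use the following theorem of Chevalley (\cite[Tag 00PH]{St}). If $\mathfrak n$ is a nonzero prime ideal of a noetherian domain, then the quotient field has a discrete valuation which is nonnegative on the domain and positive on $\mathfrak n$.

\subsection{Sets of lengths and catenary degrees} \label{sub2.2}
All monoids are commutative and cancellative, and our general reference is \cite{GH06}. Let $H$ be a monoid. For a nonunit $a \in H$, the {\it set of lengths} $\sL(a) = \sL_H(a)$ is the set of all $k$ such that $a$ is a product of $k$ atoms. For a unit $a$ we put $\sL(a) = \{0\}$. We call $H$ a BF-{\it monoid} if all these sets are finite and nonempty. In this case we define
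\[
\mathcal L(H) = \{\sL(a) \mid a \in H\}, \quad \Delta(H) = \bigcup_{L \in \mathcal L(H)} \Delta(L), \quad \rho(H) = \sup_{a \notin H^{\times}} \frac{\max \sL(a)}{\min \sL(a)} ,
\]
with $\rho(H) = 1$ if $H$ is a group. The system $\mathcal L(H)$ is {\it full} if it contains every finite nonempty subset of $\N_{\ge 2}$.

Factorizations are considered up to order and associates. Two factorizations of $a$ have distance at most $N$ if one results from the other by exchanging at most $N$ atoms for at most $N$ atoms. The {\it catenary degree} $\mathsf c(a) = \mathsf c_H(a)$ is the least $N \in \N_0$ such that any two factorizations of $a$ are linked by a chain of factorizations in which consecutive members have distance at most $N$. We put
\[
\mathsf c(H) = \sup \{\mathsf c(a) \mid a \in H\} \quad \text{and} \quad \Ca(H) = \{\mathsf c(a) \mid a \in H, \ \mathsf c(a) \ge 2\} .
\]
If $|\sL(a)| \ge 2$, then $\mathsf c(a) \ge 3$. Passing to a divisor-closed submonoid does not change $\sL(a)$ or $\mathsf c(a)$. Multiplying $a$ by a prime element shifts $\sL(a)$ by one and preserves $\mathsf c(a)$.

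The invariants of a domain $R$ are those of $R^{\bullet}$. Noetherian domains and Mori domains are BF-domains, and so are the polynomial rings over them (\cite{AAZ90}, \cite[Theorem 2.2.9]{GH06}).

\subsection{Zero-sum sequences and Krull domains} \label{sub2.3}
Let $\mathcal F(P)$ be the free abelian monoid over a set $P$. Let $G$ be an abelian group and let $\gamma \colon \mathcal F(P) \to G$ be a homomorphism with $\gamma(P) = G$. Consider the monoid
\begin{equation} \label{krull}
H = \{a \in \mathcal F(P) \mid \gamma(a) = 0\} .
\end{equation}
If $P = G$ and $\gamma$ is the identity on $P$, this is the monoid $\mathcal B(G)$ of {\it zero-sum sequences}. Its invariants are written $\mathcal L(G)$, $\Delta(G)$, and so on. The multiplicative monoid of a Krull domain with class group $G$ and prime divisors in all classes is, modulo units, of the form \eqref{krull}. We need the following facts about $H$.

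\begin{itemize}
\item[\bf (K1)] $\mathcal L(H) = \mathcal L(G)$ and $\mathsf c(H) \le \max\{2, \mathsf c(G)\}$ (\cite[Section 3.4]{GH06}).
\item[\bf (K2)] If $G$ is infinite, then $\mathcal L(G)$ is full (Kainrath \cite{Ka99}). If $G$ is finite, then $\rho(G)$, $\Delta(G)$, and $\mathsf c(G)$ are finite (\cite[Section 3.4]{GH06}).
\item[\bf (K3)] $\Delta(G)$ is empty or an interval with minimum $1$ (Geroldinger and Yuan \cite{GY12}). We have $\Delta(C_n) = [1,n-2]$ and $\mathsf c(C_n) \le n$, with equality for $n \ge 3$ (\cite[Chapter 6]{GH06}).
\item[\bf (K4)] $\Ca(H)$ is an interval containing $[3, \mathsf c(G)]$, and it equals $\N_{\ge 2}$ if $G$ is infinite (Geroldinger and Zhong \cite[Theorem 4.1 and Proposition 4.2]{GZ19}).
\end{itemize}

If $D$ is a Krull domain with class group $\cC$, then $D[X]$ is a Krull domain with class group $\cC$ and prime divisors in all classes (\cite[Theorems 8.1 and 14.3]{Fo73}). Thus {\bf (K1)}--{\bf (K4)} apply to $D[X]$.

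\subsection{Pinched and exceptional domains} \label{sub2.4}
Let $B$ be an integrally closed noetherian local domain which is not a field, with maximal ideal $\m$ and residue field $k'$. Let $k \subsetneq k'$ be a subfield with $[k':k] < \infty$, and let $D \subset B$ be the preimage of $k$. Then $D$ is a noetherian local domain with $\overline D = B$, and we call it {\it pinched}. Writing $\bar f$ for the reduction of $f$ modulo $\m$, we have
\begin{equation} \label{pullback}
D[X] = \{ f \in B[X] \mid \bar f \in k[X] \} .
\end{equation}
We call $D$ {\it exceptional} if, in addition, $B$ is henselian and $k'/k$ is purely inseparable.

Suppose that $k'/k$ is purely inseparable, of characteristic $p$. Its {\it exponent} is the least power $q$ of $p$ with $(k')^q \subset k$. Let $\pi$ run through the monic irreducible polynomials of $k'[X]$. Since $\pi^q \in k[X]$, the monic irreducible polynomial of $k[X]$ that is divisible by $\pi$ has the form $\pi^{o(\pi)}$ with $o(\pi) \mid q$. We put
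\[
G(k'/k) = \bigoplus_{\pi} \Z/o(\pi)\Z , \qquad [f] = \big(n_{\pi} + o(\pi)\Z\big)_{\pi} \quad \text{for } f = \prod_{\pi} \pi^{n_{\pi}} .
\]
A monic $f \in k'[X]$ lies in $k[X]$ if and only if $[f] = 0$. If $\beta \in k'$ and $\beta^{q/p} \notin k$, then $o(X - \beta - c) = q$ for all $c \in k$. The field $k$ is imperfect and hence infinite. So there are infinitely many $\pi$ with $o(\pi) = q$.

\section{The system of sets of lengths} \label{sec3}

Full systems of sets of lengths are known to occur in Krull monoids with infinite class group and prime divisors in all classes (\cite{Ka99}), and in rings of integer-valued polynomials (\cite{FNR19}). For polynomial rings, research has concentrated on the opposite extreme. Zaks \cite{Za80} proved that, for a Krull domain $D$, the ring $D[X]$ is half-factorial if and only if the class group has at most two elements. Coykendall \cite{Co97} proved that $D$ is integrally closed whenever $D[X]$ is half-factorial. His argument rests on the fact that an integral element of $K \setminus D$ gives rise to monic polynomials which factor over $K$ but not over $D$. We use monic polynomials for the same reason.

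We say that a domain $R$ {\it contains} $\mathcal B(G)$ if $R^{\bullet}$ has a divisor-closed submonoid $H$ with $H/H^{\times} \cong \mathcal B(G)$. The goal of this section is the following result.

\begin{theorem} \label{thmA}
Let $D$ be a domain which is not integrally closed, and let $R = D[X_1, \ldots, X_n]$. Suppose that $n \ge 2$, or that $n = 1$ and $D$ is noetherian and not exceptional. Then $R$ contains $\mathcal B(G)$ for some infinite abelian group $G$. In particular, every finite nonempty subset of $\N_{\ge 2}$ is the set of lengths of an element of $R$.
\end{theorem}

Four lemmas prepare the proof, which closes the section.

\begin{lemma} \label{monic}
Let $D$ be a domain and let $\cP$ be a set of monic irreducible polynomials of $K[X]$. Let $H_{\cP}$ be the monoid of those products of elements of $\cP$ which lie in $D[X]$.
\begin{enumerate}
\item $D^{\times} H_{\cP}$ is a divisor-closed submonoid of $D[X]^{\bullet}$. Modulo units it is isomorphic to $H_{\cP}$.
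\item Let $G$ be an abelian group and $\cP = \{P_g \mid g \in G\}$. Suppose that, for all $g_1, \ldots, g_{\ell} \in G$, the product $P_{g_1} \cdots P_{g_{\ell}}$ lies in $D[X]$ if and only if $g_1 + \ldots + g_{\ell} = 0$. Then $D[X]$ contains $\mathcal B(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A divisor in $D[X]$ of a monic polynomial has its leading coefficient in $D^{\times}$. Now use unique factorization in $K[X]$.

2. If $P_g = P_h$, then $P_h P_{-g} \in D[X]$ and so $g = h$. Hence $H_{\cP} \cong \mathcal B(G)$.
\end{proof}

The next lemma consists of variants of the irreducibility criteria of Dumas and of Sch\"onemann.

\begin{lemma} \label{irred}~
\begin{enumerate}
\item Let $v$ be a discrete valuation of a field $L$ and let $b \in L^{\times}$ with $v(b) > 0$. Let $f \in L[X]$ be monic of degree $d \ge 0$, and suppose that all its other coefficients have positive value. Then $X^{\ell-d} f + b$ is irreducible in $L[X]$ for every prime number $\ell > (d+1)v(b)$.
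\item Let $B$, $\m$, and $k'$ be as in Subsection \ref{sub2.4}. For every monic irreducible $\pi \in k'[X]$ and every $n \in \N$, there is a monic $P \in B[X]$ which is irreducible over the quotient field of $B$ and satisfies $\bar P = \pi^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $i \in [1,d]$, the coefficient of $X^{\ell-i}$ has value at least $1 > i\,v(b)/\ell$. The coefficients of $X, \ldots, X^{\ell-d-1}$ vanish. So the Newton polygon is the segment from $(0,v(b))$ to $(\ell,0)$. Since $\ell \nmid v(b)$, the polynomial is irreducible by Dumas' criterion \cite{Du06}.

2. Choose a monic lift $\Pi \in B[X]$ of $\pi$ and an element $b \in \m \setminus \m^2$, and put $P = \Pi^n + b$. Suppose that $P = gh$ with nonconstant monic polynomials $g$ and $h$. They lie in $B[X]$ because $B$ is integrally closed, and their reductions are positive powers of $\pi$. So their images in $C = B[X]/(\Pi)$ lie in $\m C$, whence $b \in \m^2 C$. But $C$ is a free $B$-module with a basis containing $1$. Thus $b \in \m^2$, a contradiction.
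\end{proof}

\begin{lemma} \label{small}
Let $D$ be a domain and let $\alpha \in K \setminus D$ be a root of a monic polynomial $\mu \in D[X]$. Suppose that $K$ has a discrete valuation $v$ which is nonnegative on $D$ and positive on all coefficients of $\mu$ except the leading one. Then $D[X]$ contains $\mathcal B(G)$ for some infinite abelian group $G$.
\end{lemma}

\begin{proof}
The equation $\mu(\alpha) = 0$ gives $v(\alpha) > 0$. Write $\mu = (X-\alpha)\mu^*$ with $\mu^* \in D[\alpha][X]$. All coefficients of $\mu^*$ except the leading one have positive value. Since $D[\alpha]$ is a finite $D$-module and $\mu$ is not a power of $X$, there is a $b \in D^{\bullet}$ with $b D[\alpha] \subset D$ and $v(b) > 0$.

Let $M$ be the monoid of monic polynomials in $K[X]$ and let $M_D = M \cap D[X]$. Let $\Gamma$ be the quotient group of $M$ modulo the quotient group of $M_D$, written additively. Denote the class of $f \in M$ by $\{f\}$. Division by a monic polynomial can be carried out inside $D[X]$. Therefore $\{f\} = 0$ if and only if $f \in M_D$.

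Let $F \subset M$ be the submonoid generated by the polynomials $X^j - \alpha$ and $\mu^*(X^j)$ for all $j \in \N$. Since $(X^j - \alpha)\mu^*(X^j) \in M_D$, the image $G$ of $F$ in $\Gamma$ is a subgroup. We claim that it is infinite. Otherwise $(X^i - \alpha)h = (X^j - \alpha)h'$ for some $i < j$ and some $h, h' \in M_D$. Passing to the reversed polynomials, we obtain
\[
\frac{1 - \alpha T^i}{1 - \alpha T^j} \in D[\![T]\!] .
\]
The coefficient of $T^i$ in this series is $-\alpha$, a contradiction.

Let $g \in G$. Choose $f, f^* \in F$ with $\{f\} = g$ and $\{f^*\} = -g$. By Lemma \ref{irred}.1, the polynomial $P_g = X^{\ell - \deg f} f + b$ is irreducible for a suitable prime $\ell$. Moreover,
\[
P_g f^* = X^{\ell - \deg f} f f^* + b f^* \in D[X] ,
\]
so that $\{P_g\} = g$. Now Lemma \ref{monic}.2 applies.
\end{proof}

\begin{lemma} \label{pinched}
If $D$ is pinched but not exceptional, then $D[X]$ contains $\mathcal B(G)$ for some infinite abelian group $G$.
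\end{lemma}

\begin{proof}
We keep the notation of Subsection \ref{sub2.4} and consider two cases.

\smallskip
\noindent
CASE 1: $k'/k$ is not purely inseparable.

Choose an element of $k' \setminus k$ which is separable over $k$. Its minimal polynomial factors in $k'[X]$ as $\pi_1 \cdots \pi_s$, where $s \ge 2$ and the $\pi_i \ne X$ are distinct, monic, and irreducible. A product $X^{n_0} \pi_1^{n_1} \cdots \pi_s^{n_s}$ lies in $k[X]$ if and only if $n_1 = \ldots = n_s$. By Lemma \ref{irred}.2, there are monic irreducible polynomials $P_{i,n} \in B[X]$ with $\bar P_{i,n} = \pi_i^n$. Put
\[
\cP = \{X\} \cup \{P_{1,n}, P_{2,n} \mid n \in \N\} \cup \{P_{i,1} \mid i \in [3,s]\} .
\]
By \eqref{pullback}, a product of elements of $\cP$ lies in $D[X]$ if and only if the following numbers all agree: the sum of the indices $n$ over its factors $P_{1,n}$, the same sum over its factors $P_{2,n}$, and the multiplicity of each $P_{i,1}$ with $i \ge 3$. Hence we obtain an isomorphism $H_{\cP} \to \mathcal B(\Z)$ by sending $X$, $P_{1,n}$, and $P_{2,n}$ to the terms $0$, $n$, and $-n$ and by deleting the other factors. Lemma \ref{monic}.1 finishes this case.

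\smallskip
\noindent
CASE 2: $k'/k$ is purely inseparable and $B$ is not henselian.

There is a monic $\varphi \in B[T]$ such that $\bar \varphi$ has a simple root in $k'$ which does not lift to a root of $\varphi$ in $B$. The monic irreducible factors of $\varphi$ in $K[T]$ lie in $B[T]$. Passing to one of them, we may suppose that $\varphi$ is irreducible, and then $\deg \varphi \ge 2$. So $C = B[T]/(\varphi)$ is a noetherian domain which is free over $B$, and
\[
C/\m C \cong k' \times A
\]
with a nonzero finite-dimensional $k'$-algebra $A$. Let $\mathfrak n$ be a maximal ideal of $C$ containing the kernel of $C \to A$. Let $L$ be the quotient field of $C$, and let $v$ be a discrete valuation of $L$ which is nonnegative on $C$ and positive on $\mathfrak n$. Fix a nonzero $b \in \m$.

Let $g \in G = G(k'/k)$, and choose a monic $f \in k'[X]$ with $[f] = g$. After multiplying $f$ by a suitable $X - c$, we may suppose that $f$ has a simple root $c \in k^{\times}$. Put $d = \deg f$, and choose a monic $h \in C[X]$ whose image in $k'[X] \times A[X]$ is $(f, X^d)$. By Lemma \ref{irred}.1, $Q = X^{\ell-d}h + b$ is irreducible in $L[X]$ for a suitable prime $\ell$.

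Let $P_g \in B[X]$ be the characteristic polynomial of multiplication by $X$ on the free $B$-module $C[X]/(Q)$. Modulo $\m$, this module becomes $k'[X]/(X^{\ell-d}f) \times A[X]/(X^{\ell})$. Hence $\bar P_g$ is the product of $f$ and a power of $X$. Since $L[X]/(Q)$ is a field, $P_g$ is a power of a monic irreducible polynomial of $K[X]$, and the latter lies in $B[X]$. As $c$ is a simple root of $\bar P_g$, it follows that $P_g$ is irreducible. We have $[\bar P_g] = g$. So, by \eqref{pullback}, Lemma \ref{monic}.2 applies to the infinite group $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By {\bf (K2)}, it suffices to prove the first statement.

Suppose that $n \ge 2$. Let $\alpha \in K \setminus D$ be a root of $X^d + \mu_1 X^{d-1} + \ldots + \mu_d \in D[X]$. Then $\alpha X_2$ is a root of $X^d + \mu_1 X_2 X^{d-1} + \ldots + \mu_d X_2^d$. Hence Lemma \ref{small} applies to the domain $D[X_2, \ldots, X_n]$ with the $X_2$-adic valuation.

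Now let $n = 1$, let $D$ be noetherian and not exceptional, and put $B = \overline D$. By Lemma \ref{small} and Chevalley's theorem, we may assume the following.

\begin{itemize}
\item[$(*)$] If $\alpha \in K$ is a root of a monic polynomial whose other coefficients all lie in one maximal ideal of $D$, then $\alpha \in D$.
\end{itemize}

For every nonunit $x \in D$ and every $\beta \in B$, $(*)$ gives $x\beta \in D$. If $\beta \notin D$, then $\{x \in D \mid x\beta \in D\}$ is a proper ideal containing all nonunits. Thus $D$ is local, and its maximal ideal $\m \ne 0$ satisfies $\m B \subset D$. Since $B \ne D$, we have $1 \notin \m B$, and so $\m B = \m$. In particular, $B$ is a finite $D$-module and hence noetherian. If $\beta \in B$ and $\beta^d \in \m$, then $(*)$ gives $\beta \in D$ and hence $\beta \in \m$. Therefore $B/\m$ is a reduced finite-dimensional algebra over $k = D/\m$, and it is different from $k$.

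If $B/\m$ is a field, then $D$ is pinched and Lemma \ref{pinched} applies. Otherwise choose $\alpha \in B$ whose image $e \in B/\m$ is an idempotent different from $0$ and $1$. Each of $\alpha$ and $1 - \alpha$ lies in a maximal ideal of $B$ containing $\m$. We apply Chevalley's theorem to these two ideals, and then Lemma \ref{irred}.1 with a nonzero $b \in \m$. For every $j \in \N$, this yields monic irreducible polynomials $P_j, P_{-j} \in B[X]$ which are congruent modulo $\m$, up to powers of $X$, to $(X-\alpha)^j$ and to $(X-1+\alpha)^j$. Put $P_0 = X$. The reduction of a product of these polynomials has the form
\[
X^t (X-e)^r (X-1+e)^s = e\, X^{t+s}(X-1)^r + (1-e)\, X^{t+r}(X-1)^s ,
\]
where $r$ is the sum of the positive indices and $-s$ is the sum of the negative ones. Since $1$ and $e$ are linearly independent over $k$, this polynomial lies in $k[X]$ if and only if $r = s$. By Lemma \ref{monic}.2, $D[X]$ contains $\mathcal B(\Z)$.
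\end{proof}

\section{The set of distances and the set of catenary degrees} \label{sec4}

Subsection \ref{sub4.1} states the results for all noetherian domains and gives examples. The proofs follow in Subsection \ref{sub4.2}.

\subsection{Main Results and Examples} \label{sub4.1}
If $D$ is noetherian and either integrally closed or exceptional, then $\overline D$ is a noetherian Krull domain. We denote its class group by $\cC$.

\begin{theorem} \label{thmB}
Let $D$ be a noetherian domain and $R = D[X]$. Then $\Delta(R)$ and $\Ca(R)$ are intervals. More precisely, the following holds.
\begin{enumerate}
\item If $D$ is integrally closed, then $\mathcal L(R) = \mathcal L(\cC)$.
\item If $D$ is exceptional with exponent $q$, then $\mathcal L(\cC) \subset \mathcal L(R)$, $\rho(R) = \infty$,
\[
\Delta(R) = \{1\} \cup [1,q-2] \cup \Delta(\cC) , \quad \text{and} \quad \Ca(R) = \big[2, \max\{3, q, \mathsf c(\cC)\}\big] .
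\]
\item In all other cases, $\mathcal L(R)$ is full, $\Delta(R) = \N$, and $\Ca(R) = \N_{\ge 2}$.
\end{enumerate}
\end{theorem}

The individual sets of lengths in the second case are given by formula \eqref{formula} below.

\begin{corollary} \label{corB}
Let $D$ be a noetherian domain and $R = D[X]$.
\begin{enumerate}
\item $\rho(R) < \infty$ if and only if $D$ is integrally closed and $\cC$ is finite.
\item The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\mathcal L(R)$ is not full.
\item[(b)] $\Delta(R)$ is finite.
\item[(c)] $\mathsf c(R)$ is finite.
\item[(d)] $D$ is integrally closed or exceptional, and $\cC$ is finite.
\end{enumerate}
\end{enumerate}
\end{corollary}

Theorem \ref{thmB}.1 is classical and is included for completeness. For noetherian domains, Corollary \ref{corB}.1 strengthens Coykendall's theorem from elasticity one to finite elasticity. If $D$ is finitely generated, this statement falls within the scope of Kainrath's characterization of finitely generated domains with finite elasticity (\cite{Ka05}). Further results on elasticities of polynomial extensions can be found in \cite{Go99, BC16}. Exceptional domains are seminormal, and the description of atoms in Lemma \ref{structure} resembles the one for seminormal weakly Krull monoids in \cite{GKR15}.

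\begin{example} \label{ex}
1. An exceptional domain is local and has an imperfect residue field. Thus $\mathcal L(D[X])$ is full for every noetherian domain $D$ that is not integrally closed and is either nonlocal or has perfect residue field. This covers all nonmaximal orders in number fields. It also covers the half-factorial domain $\mathbb R + t\,\mathbb C[\![t]\!]$.

2. Let $q > 1$ be a power of a prime $p$ and let
\[
D = \F_p(s^q) + t\,\F_p(s)[\![t]\!] .
\]
This domain is exceptional with exponent $q$, and $\cC$ is trivial. Hence
\[
\Delta(D[X]) = [1, \max\{1,q-2\}] \quad \text{and} \quad \Ca(D[X]) = [2, \max\{3,q\}] ,
\]
whereas $\mathcal L(D[X,Y])$ is full. So the sets of lengths of a polynomial ring can depend on the number of indeterminates.

3. The domain $D' = \F_p(s^q) + t\,\F_p(s)[t]_{(t)}$ is pinched but not exceptional, whence $\mathcal L(D'[X])$ is full. Its completion is the domain $D$ from 2., and the multiplicative monoids of $D$ and $D'$ are isomorphic modulo units. Thus the sets of lengths of a polynomial ring are determined neither by the completion of the base ring nor by its arithmetic.
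\end{example}

\subsection{Proof of the Main Results} \label{sub4.2}
In the following two lemmas, $D$ is exceptional. We use the notation of Subsection \ref{sub2.4} and put $R = D[X]$ and $S = B[X]$.

Let $\cP$ be the set of all $P \in S$ which are irreducible in $K[X]$ and which either are monic or satisfy $P(0) = 1$ and $\bar P = 1$. For $P \in \cP$ we have $PK[X] \cap S = PS$, as one sees by dividing in $S$ or in $B[\![X]\!]$. So the elements of $\cP$ are pairwise nonassociated prime elements of $S$. Let $F = \mathcal F(\cP)$, and let $S_0$ be the monoid of all nonzero elements of $S$ that are not divisible by any $P \in \cP$. Then
\[
S^{\bullet} = S_0 \times F .
\]
Every $g \in F$ has a monic reduction, and we put
\[
\gamma(g) = [\bar g] \in G(k'/k) \quad \text{and} \quad F_0 = \{g \in F \mid \gamma(g) = 0\} .
\]
An element $T \in F$ is {\it zero-sum free} if $1$ is its only divisor in $F$ that belongs to $F_0$. For $m \in \N_0$ and $g \in F$, let $\Lambda_m(g)$ be the set of all $j \in \N_0$ for which
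\[
g = U_1 \cdots U_j \, T_1 \cdots T_m
\]
with atoms $U_i$ of $F_0$ and zero-sum free $T_i \in F$. Since $T_i = 1$ is allowed, $\Lambda_m(g)$ increases with $m$. A representation of this kind with $m = 1$ is called a {\it splitting} of $g$.

\begin{lemma} \label{structure}~
\begin{enumerate}
\item $R^{\bullet}$ consists of the elements $\varepsilon g$ with $\varepsilon \in D^{\times}$ and $g \in F_0$, together with the elements $ag$ with $a \in S_0 \setminus B^{\times}$ and $g \in F$.
\item The atoms of $R$ are the elements $\varepsilon U$, where $\varepsilon \in D^{\times}$ and $U$ is an atom of $F_0$, and the elements $uT$, where $u$ is an atom of $S_0$ and $T \in F$ is zero-sum free.
\item If $a \in S_0$, $g \in F$, and $ag \in R$, then
\begin{equation} \label{formula}
\sL_R(ag) = \bigcup_{m \in \sL_S(a)} \big(m + \Lambda_m(g)\big) .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
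1. Let $f \in S$ with $\bar f \ne 0$. Since $B$ is henselian, we have $f = \varepsilon g h$, where $\varepsilon \in B^{\times}$, $g \in S$ is monic, and $h \in S$ satisfies $h(0) = 1$ and $\bar h = 1$ (\cite[Tag 04GG]{St}). As $B$ is integrally closed, the monic irreducible factors of $g$ in $K[X]$ lie in $S$. The same argument, applied to the reversed polynomial, shows that the irreducible factors of $h$ with constant term $1$ lie in $S$. Their reductions divide $\bar h = 1$ and hence equal $1$. Thus $f \in B^{\times}F$.

Consequently, every nonunit $a \in S_0$ satisfies $\bar a = 0$, and then $aF \subset R$. If $a \in B^{\times}$ and $g \in F$, then \eqref{pullback} shows that $ag \in R$ if and only if $a \in D^{\times}$ and $g \in F_0$.

2. By 1., the submonoid $D^{\times}F_0$ is divisor-closed in $R^{\bullet}$, and this gives the atoms of the first kind. If $a_1, a_2 \in S_0$ are nonunits, then $a_1a_2g = a_1 (a_2 g)$ is not an atom. If $u$ is an atom of $S_0$, then in every decomposition of $ug$ into two factors one factor lies in $D^{\times}F_0$. Hence $ug$ is an atom if and only if $g$ is zero-sum free.

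3. This follows from 2.
\end{proof}

\begin{lemma} \label{splitting}
Let $g \in F$.
\begin{enumerate}
\item $\Delta(\Lambda_1(g)) \subset [1,q-2]$.
\item Any two splittings $g = U_1 \cdots U_j T$ are linked by a chain of splittings in which each step exchanges at most $q$ factors for at most $q$ factors. Here $T$ counts as one factor, even if $T = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hensel's lemma, the reduction of every $P \in \cP$ is a power of a single irreducible polynomial $\pi$; if $\bar P = 1$, we take $\pi = X$. This partitions $\cP$ into sets $\cP_{\pi}$, and $\gamma$ maps $\cP_{\pi}$ onto the summand $\Z/o(\pi)\Z$ by Lemma \ref{irred}.2. Write $g = \prod_{\pi} g_{\pi}$ accordingly. Each atom of $F_0$ involves only one $\pi$, and $T \in F$ is zero-sum free if and only if all its components $T_{\pi}$ are. So a splitting of $g$ is the same as a family of splittings of the $g_{\pi}$, and $\Lambda_1(g)$ is the sumset of the sets $\Lambda_1(g_{\pi})$. It therefore suffices to treat $g = g_{\pi}$.

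Adjoin a new symbol $P_*$ to $\cP_{\pi}$, put $\gamma(P_*) = -\gamma(g)$, and consider
\[
H = \{h \in \mathcal F(\cP_{\pi} \cup \{P_*\}) \mid \gamma(h) = 0\} .
\]
The splittings $U_1 \cdots U_j T$ of $g$ correspond bijectively to the factorizations $U_1 \cdots U_j (TP_*)$ of $gP_*$ in $H$. The monoid $H$ has the form \eqref{krull} over a cyclic group of order $o(\pi) \le q$. Both assertions now follow from {\bf (K1)} and {\bf (K3)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $D$ is integrally closed, all claims follow from Subsection \ref{sub2.3}. If $D$ is neither integrally closed nor exceptional, they follow from Theorem \ref{thmA}, {\bf (K2)}, and {\bf (K4)}.

Let $D$ be exceptional. By {\bf (K3)}, both sets displayed in the second statement are intervals, so it remains to prove that statement. Recall that {\bf (K1)}--{\bf (K4)} apply to $S$ with the group $\cC$. We put $N = \max\{3,q,\mathsf c(\cC)\}$ and establish three assertions.

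\begin{itemize}
\item[\bf A1.] $R$ contains $\mathcal B(C_q)$, $\mathcal L(\cC) \subset \mathcal L(R)$, $\rho(R) = \infty$, $1 \in \Delta(R)$, and $2 \in \Ca(R)$.
\item[\bf A2.] If $\cC$ is finite and $\delta = \max \big(\{1\} \cup [1,q-2] \cup \Delta(\cC)\big)$, then $\Delta(R) \subset [1,\delta]$.
\item[\bf A3.] $\mathsf c(R) \le N$, and $\mathsf c_S(a) \le \mathsf c_R(a) \le \max\{2, \mathsf c_S(a)\}$ for all nonunits $a \in S_0$.
\end{itemize}

\smallskip
{\it Proof of}\, {\bf A1}. Fix $\pi$ with $o(\pi) = q$. For $n \in \N$, choose a monic $P_n \in \cP$ with $\bar P_n = \pi^n$. Lemma \ref{monic}.2, applied to $P_1, \ldots, P_q$, shows that $R$ contains $\mathcal B(C_q)$. The element $P_1 P_{q+1} P_{3q-1} P_{4q-1}$ has at least two factorizations in $R$, and all of them have length two. So its catenary degree is $2$.

Let $a \in S_0$, and let $g \in F$ be a product of $r$ primes. Then $\sL_S(ag) = r + \sL_S(a)$. Since $X$ is a prime element of $R$, this set equals $\sL_R(aX^r)$ if $a$ is a nonunit and $\sL_R(X^r)$ otherwise. Hence $\mathcal L(\cC) = \mathcal L(S) \subset \mathcal L(R)$.

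Let $u$ be an atom of $B$; it is also an atom of $S_0$. For $r \in \N$, choose primes $Q_1, Q_1', \ldots, Q_r, Q_r' \in \cP$ such that the classes $\gamma(Q_i) = -\gamma(Q_i')$ are nonzero and belong to $r$ different summands of $G(k'/k)$. By Lemma \ref{structure}.2,
\[
(u\,Q_1 \cdots Q_r)(u\,Q_1' \cdots Q_r') = u \cdot u \cdot (Q_1Q_1') \cdots (Q_rQ_r')
\]
displays two factorizations of lengths $2$ and $r+2$. Thus $\rho(R) = \infty$, and the case $r = 1$ gives $1 \in \Delta(R)$.

\smallskip
{\it Proof of}\, {\bf A2}. Let $ag \in R^{\bullet}$ with $a \in S_0$ and $g \in F$. If $a$ is a unit, then $g \in F_0$ and $\sL_R(ag) = \Lambda_1(g)$, so Lemma \ref{splitting}.1 applies. Let $a$ be a nonunit. Consider a length $m + j < \max \sL_R(ag)$, where $m \in \sL_S(a)$ and $j \in \Lambda_m(g)$. We have to find a length in $[m+j+1, m+j+\delta]$.

If $m < \max \sL_S(a)$, then $\sL_S(a)$ has an element $m' \in [m+1, m+\delta]$, and $m'+j$ is such a length. So let $m = \max \sL_S(a)$. Then $j < \max \Lambda_m(g)$ by \eqref{formula}. Write $g = U_1 \cdots U_j T_1 \cdots T_m$. If $T_1 \cdots T_m$ is not zero-sum free, we can remove an atom of $F_0$ from it. The remaining parts of the $T_i$ are zero-sum free, whence $j+1 \in \Lambda_m(g)$. Repeating this removal also shows that $\max \Lambda_m(g) = \max \Lambda_1(g)$. If $T_1 \cdots T_m$ is zero-sum free, then $j$ is a nonmaximal element of $\Lambda_1(g) \subset \Lambda_m(g)$, and we conclude by Lemma \ref{splitting}.1.

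\smallskip
{\it Proof of}\, {\bf A3}. Let $ag \in R^{\bullet}$ as before. If $a$ is a unit, then the factorizations of $ag$ are the splittings of $g$, and Lemma \ref{splitting}.2 gives $\mathsf c_R(ag) \le q$. Let $a$ be a nonunit. Every factorization of $ag$ can be written as
\[
U_1 \cdots U_j \,(u_1T_1) \cdots (u_mT_m) \quad \text{with} \quad u_1 \cdots u_m = a .
\]
We call it {\it concentrated} if at most one $T_i$ differs from $1$. We use three kinds of moves.

(i) Suppose that a prime $P$ divides $T_i$ for some $i \ge 2$, and shift it to $T_1$. Either $T_1P$ is zero-sum free, or $T_1P = UT_1'$ with an atom $U$ of $F_0$ and a divisor $T_1'$ of $T_1$. In both cases we obtain a factorization at distance at most $3$. After finitely many such moves the factorization is concentrated.

(ii) In a concentrated factorization we may keep $u_1, \ldots, u_m$ fixed and pass to any other splitting of $g$. By Lemma \ref{splitting}.2, this can be done in steps of distance at most $q$.

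(iii) In a concentrated factorization we may keep the splitting $U_1 \cdots U_j T$ fixed and pass to any other factorization $a = u_1' \cdots u_{m'}'$ in $S$. To do so, follow a chain of factorizations of $a$ in $S$ with steps of distance at most $\mathsf c_S(a)$. In each step, multiply one of the new atoms by a unit of $B$ so that the product is unchanged. If $T$ was attached to a removed atom, attach it to a new one. At the end, the atoms agree with the $u_i'$ up to units of $B$ whose product is $1$. These units and the position of $T$ are corrected by moves of distance at most $2$.

Hence $\mathsf c_R(ag) \le \max\{3, q, \mathsf c_S(a)\} \le N$. If $g = 1$, only (iii) is needed, and $\mathsf c_R(a) \le \max\{2, \mathsf c_S(a)\}$. Finally, $a$ has the same representations as a product of atoms in $R$ and in $S$, and associates in $R$ are associates in $S$. Therefore $\mathsf c_S(a) \le \mathsf c_R(a)$.

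\smallskip
The formula for $\Delta(R)$ follows from {\bf A1}, {\bf A2}, {\bf (K2)}, and {\bf (K3)}. By {\bf A3}, we have $\Ca(R) \subset [2,N]$. By {\bf A1} and {\bf (K4)}, $\Ca(R)$ contains $2$ and $[3,q]$ if $q \ge 3$. It contains $2$ also if $q = 2$. Since $\Ca(S) = \Ca(S_0)$, {\bf A3} and {\bf (K4)} show that $\Ca(R)$ contains $[3, \mathsf c(\cC)]$. This gives $\Ca(R) = [2,N]$ if $N > 3$. If $N = 3$, then $1 \in \Delta(R)$ implies that $3 \in \Ca(R)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
If $\mathcal L(R)$ is full, then $\rho(R)$, $\Delta(R)$, and $\mathsf c(R)$ are infinite. Both statements now follow from Theorem \ref{thmB}, {\bf (K1)}, and {\bf (K2)}.
\end{proof}

\section{The set of distances over Mori domains} \label{sec5}

A domain is a {\it Mori domain} if it satisfies the ascending chain condition on divisorial ideals. Noetherian domains and Krull domains are Mori. In contrast to the noetherian case, an integrally closed Mori domain need not be Krull; an example is $k + t\,k(s)[\![t]\!]$ for a field $k$. So a new argument is needed. In a Mori domain, every divisorial fractional ideal is the divisorial closure of a finitely generated one, and every descending chain of divisorial ideals with nonzero intersection is stationary (see \cite{Ba00}).

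\subsection{Main Results} \label{sub5.1}

\begin{theorem} \label{thmC}
Let $R$ be a Mori domain. Suppose that for every nonzero divisorial ideal $J \subsetneq R$ there is an element $x$ in the quotient field such that $xJ$ is a nonzero prime ideal of $R$. Then $\Delta(R)$ is empty or an interval with minimum $1$.
\end{theorem}

\begin{corollary} \label{corC}
If $D$ is a Mori domain and $n \ge 2$, then $\Delta(D[X_1, \ldots, X_n])$ is an interval.
\end{corollary}

For a Krull domain, the hypothesis of Theorem \ref{thmC} says that every class contains a prime divisor, and we recover the theorem of Geroldinger and Yuan \cite{GY12}. Their proof, like the proof of {\bf (K4)} in \cite{GZ19}, replaces two terms of a zero-sum sequence by their sum and uses that the invariant drops by at most one. Our induction follows the same pattern. The replacement step is taken over by the passage between adjacent divisorial ideals (Lemma \ref{step}). We do not know whether Corollary \ref{corC} holds for $n = 1$ when $D$ is neither noetherian nor Krull.

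\subsection{Proof of the Main Results} \label{sub5.2}
Let $R$ be a Mori domain and $J$ an ideal of $R$. A nonzero $e \in J$ is {\it minimal in $J$} if $e = e'y$ with $e' \in J$ and $y \in R$ implies that $y \in R^{\times}$. Every nonzero element of $J$ is a multiple of a minimal one. For a nonzero $a \in J$, we put
\[
\sL(a,J) = \{1 + l \mid a = ec, \ e \text{ minimal in } J, \ c \in R, \ l \in \sL(c)\} .
\]

\begin{lemma} \label{realize}
If $xJ$ is a nonzero prime ideal of $R$, then $\sL(xa) = \sL(a,J)$ for all nonzero $a \in J$.
\end{lemma}

\begin{proof}
Whenever a product of elements of $R$ lies in $xJ$, one of the factors does. So, for a nonzero $e \in J$, the decompositions of $xe$ into two factors are of the form $(xe')y$ with $e' \in J$ and $e = e'y$. As $xe'$ is a nonunit, $xe$ is an atom if and only if $e$ is minimal in $J$. Every factorization of $xa$ contains such an atom $xe$, and the product of the remaining atoms is $a/e$.
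\end{proof}

\begin{lemma} \label{step}
Let $J' \subsetneq J$ be nonzero divisorial ideals of $R$ with no divisorial ideal strictly between them, and let $a \in J'$ be nonzero.
\begin{enumerate}
\item The ideal $\mathfrak p = \{y \in R \mid yJ \subset J'\}$ is prime, and $\mathfrak p = \{y \in R \mid ye \in J'\}$ for every $e \in J \setminus J'$.
\item If $l \in \sL(a,J')$, then $l$ or $l+1$ lies in $\sL(a,J)$.
\item If $l \in \sL(a,J)$, then $\max \sL(a,J') \ge l-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $e \in J \setminus J'$. Then $J$ is the divisorial closure of $J' + eR$. If $ye \in J'$, then $y(J' + eR) \subset J'$, and hence $yJ \subset J'$. This proves the second claim. If $yy' \in \mathfrak p$ and $y \notin \mathfrak p$, then $ye \in J \setminus J'$ and $y'(ye) \in J'$, whence $y' \in \mathfrak p$.

2. Let $a = e'c$, where $e'$ is minimal in $J'$ and $l-1 \in \sL(c)$. If $e'$ is minimal in $J$, then $l \in \sL(a,J)$. Otherwise $e' = ey$, where $e$ is minimal in $J$ and $y$ is a nonunit. Then $e \notin J'$, so $y \in \mathfrak p$, and some atom $w$ dividing $y$ lies in $\mathfrak p$. The element $ew \in J'$ divides $e'$. By the minimality of $e'$, the elements $y$ and $w$ are associated. Thus $l+1 \in \sL(a,J)$.

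3. Let $a = e w_1 \cdots w_{l-1}$, where $e$ is minimal in $J$ and the $w_i$ are atoms. If $e \in J'$, then $e$ is minimal in $J'$ and $l \in \sL(a,J')$. Otherwise $w_1 \cdots w_{l-1} \in \mathfrak p$, say $w_1 \in \mathfrak p$. Then $ew_1 = e'y$ with $e'$ minimal in $J'$ and $y \in R$. The equation $a = e' y w_2 \cdots w_{l-1}$ gives an element of $\sL(a,J')$ that is at least $l-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that some $d \in \N$ does not lie in $\Delta(R)$, although $\Delta(R)$ has an element greater than $d$. Among all $a \in R^{\bullet}$ for which $\sL(a)$ has a distance greater than $d$, choose one with $\max \sL(a)$ minimal. Let $r < r'$ be adjacent elements of $\sL(a)$ with $r' - r > d$. Let $u$ be an atom occurring in a factorization of $a$ of length $r$.

By the two chain conditions, there are divisorial ideals
\[
R = J_0 \supsetneq J_1 \supsetneq \ldots \supsetneq J_s = uR
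\]
such that no divisorial ideal lies strictly between two consecutive ones. For $i \in [1,s]$, put $L_i = \sL(a,J_i)$. By the hypothesis and Lemma \ref{realize}, we have $L_i \in \mathcal L(R)$. The atom $u$ is minimal in the proper ideal $J_i$, so $r \in L_i$. We claim that, for every $i \in [1,s]$,
\begin{equation} \label{claim}
\text{$L_i$ has an element greater than $r$, and the least such element exceeds $r+d$.}
\end{equation}

The ideal $J_1$ is prime by Lemma \ref{step}.1. Hence $L_1 = \sL(a)$ by Lemma \ref{realize}, and \eqref{claim} holds for $i = 1$. Suppose that it holds for some $i < s$, and let $\lambda \ge r+d+1$ be the least element of $L_i$ greater than $r$. By Lemma \ref{step}.3, $L_{i+1}$ has an element that is at least $\lambda - 1 > r$. By Lemma \ref{step}.2, every $l \in L_{i+1}$ with $l > r$ satisfies $l \ge \lambda - 1 \ge r+d$. The least such $l$ is different from $r+d$, because $r \in L_{i+1}$ and $d \notin \Delta(R)$. This proves \eqref{claim}.

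Finally, $L_s = 1 + \sL(a/u)$. So $\sL(a/u)$ has a distance greater than $d$, while $\max \sL(a/u) < \max \sL(a)$. This contradicts the choice of $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Put $R = D[X_1, \ldots, X_n]$. If $D$ is not integrally closed, then $\Delta(R) = \N$ by Theorem \ref{thmA}.

Let $D$ be integrally closed. Querr\'e \cite{Qu80} proved that then $D[X]$ is an integrally closed Mori domain, and that each of its nonzero divisorial ideals has the form $hA[X]$, with $h$ in the quotient field of $D[X]$ and a divisorial fractional ideal $A$ of $D$. By induction, $R$ is a Mori domain, and every nonzero divisorial ideal of $R$ has the form
\[
J = hA[X_1, \ldots, X_n]
\]
with $h$ in the quotient field of $R$ and $A$ as before. Since $D$ is Mori, we have $A = (D:I)$ for a finitely generated fractional ideal $I = (a_0, \ldots, a_s)$ with $a_0 \ne 0$. The polynomial
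\[
P = a_0X_2 + a_0 + a_1X_1 + \ldots + a_sX_1^s
\]
is irreducible in $K[X_1, \ldots, X_n]$ and has content $I$. Over an integrally closed domain, the content of a product and the product of the contents have the same divisorial closure (\cite[Proposition 34.8]{Gi72}; the case of several indeterminates follows by Kronecker substitution). Therefore
\[
P\,K[X_1, \ldots, X_n] \cap R = P\,A[X_1, \ldots, X_n] = h^{-1}P\,J ,
\]
and this is a nonzero prime ideal of $R$. Hence Theorem \ref{thmC} applies.
\end{proof}

\end{document}
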